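\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Heavy-traffic approximations for large-scale service systems\\ under minimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error of the Gaussian random walk approximation for the mean congestion in a system fed by $n$ independent copies of a demand $X$. At every load the error is at most $\E|X-\E X|^3/(3\,{\rm Var}X)+O(n^{-1/2})$, and the constant $1/3$ is optimal. For non-negative demand with infinite third moment, the error in classical and extreme heavy traffic has exact order $\E[X^2\min(X,\sqrt n)]$. A third moment is therefore necessary and sufficient for a bounded error. In moderate heavy traffic the Gaussian approximation need not be asymptotically exact. We give a replacement that is, uniformly over all loads, for every demand with finite variance.
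\end{abstract}

\section{Introduction}
A service system that pools many customers can run close to full utilization with modest delays. Its capacity is usually chosen with the help of approximations that involve only the mean and the variance of the demand. Since little is known in practice about the tail of the demand, one would like to know how far these approximations depend on it.

Suppose that $n$ independent customers each bring a demand $X$ per period, with mean $\mu_X$ and variance $\sigma_X^2$, and that the capacity per period is $s$. Janssen, van Leeuwaarden and Mathijsen \cite{JLM} introduced the regimes
\begin{equation}\label{scale}
n\mu_X/s=1-\gamma s^{-\alpha},\qquad \alpha,\gamma>0,
\end{equation}
called moderate, classical and extreme heavy traffic for $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$. They take $X$ integer-valued and aperiodic, with an exponential moment. Their main theorem \cite[Theorem 3]{JLM} states that the mean stationary congestion level satisfies
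\begin{equation}\label{old}
\mu_Q=\mu_G\bigl(1+O(s^{-\min(1,\alpha)})\bigr),\qquad
\mu_G=\frac{2\sigma_X}{\pi}\sqrt{\frac{s}{2\mu_X}}\int_0^\infty\frac{t^2}{d^2+t^2}\,\frac{dt}{e^{d^2+t^2}-1},
\end{equation}
with $d^2=s^{1-2\alpha}\gamma^2\mu_X/(2\sigma_X^2)$. The proof gives \eqref{old} for $\alpha\ge1/2$, and an upper bound on $\mu_Q$ for $\alpha<1/2$.

In this paper we assume only a finite variance. For $\alpha\ge1/2$ and $X\ge0$ we show that
\begin{equation}\label{new}
\frac{\mu_Q}{\mu_G}-1\ \begin{cases}=O(s^{-\alpha}),&\text{if }\E X^3<\infty,\\[1mm]
\asymp s^{-\alpha}\,\E[X^2\min(X,\sqrt s)],&\text{if }\E X^3=\infty.\end{cases}
\end{equation}
So the exponent $\min(1,\alpha)$ improves to $\alpha$, which is optimal, and this rate holds precisely when the third moment is finite. Behind \eqref{new} is an expansion for finite systems. It also gives a Berry--Esseen inequality for $\mu_Q$, valid at every load, whose leading constant is best possible.

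For $\alpha<1/2$ the situation is different. Formula \eqref{old} can fail even for Poisson demand, and for Pareto demand $\mu_Q$ behaves like a power of $s$. We show that $\mu_Q$ is nevertheless captured by the expectation of a fixed function of the demand in a {\it single} period. The relative error tends to zero uniformly over all loads, and is $O(s^{-1/2})$ under a third moment.

\medskip\noindent{\bf Connections to the literature.}
The Gaussian random walk was identified as the limit for $\alpha=1/2$ in \cite{JMM,SW}. Correction terms for that case were derived in \cite{JLZ} for Poisson demand and in \cite[\S5.1]{JLM} under an exponential moment. The closest later work is by Boon, Janssen and van Leeuwaarden \cite{BJL} on nearly deterministic queues. Under exponential moments they obtain relative errors $O(n^{-1/2})$ for $\alpha=1/2$, or $O(n^{-1})$ after a correction, and $O(n^{-1/2}\log n)$ for $\alpha=1$. Overdispersed demand is treated in \cite{MJLZ}. We allow real-valued $X$, so that our bounds include nearly deterministic queues. Approximation by the exponential distribution \cite{Si,BG,GW} is a separate question: for $\alpha\ge1/2$ it has an error of order $\sqrt n$ in our model.

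Without exponential moments no saddle point is available, and we compare the queue directly with the Gaussian random walk. We use Lindeberg's replacement argument and the Poisson equation, whose use for stationary queues was developed in \cite{Gu,BD}. For ordinary sums, necessary and sufficient conditions for a rate go back to Ibragimov \cite{Ib}, and leading terms that need no third moment to Hall \cite{Ha}.

\medskip\noindent{\bf Structure of the paper.}
The model is described in \S\ref{s2} and the comparison method in \S\ref{s3}. The main results are in \S\ref{s4}. Theorem \ref{whole} covers all loads, Theorem \ref{third} gives the optimal constant, and Theorem \ref{exact} and Proposition \ref{iff} give \eqref{new}. In \S\ref{s5} we treat the full distribution and heavy tails, and \S\ref{s6} contains examples. Appendix \ref{app} proves the properties of the Gaussian renewal density that we need.

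\section{Model description and Gaussian approximation}\label{s2}
Let $X$ be real-valued with $0<\sigma_X<\infty$, let $A=X_1+\dots+X_n$ be a sum of independent copies, and let $s>n\mu_X$ be real. The stationary congestion level solves $Q\stackrel d=(Q+A-s)^+$, and $\mu_Q=\E Q$. Put
\[
\sigma=\sigma_X\sqrt n,\quad \delta=s-n\mu_X,\quad \beta=\frac\delta\sigma,\quad \xi_i=\frac{X_i-\mu_X}{\sigma},\quad W=\sum_{i=1}^n\xi_i,\quad V=\frac Q\sigma .
\]
Then $V\stackrel d=(V+W-\beta)^+$, with $V$ and $W$ independent. Under \eqref{scale} we have $\delta=\gamma s^{1-\alpha}$ and $\beta\asymp s^{1/2-\alpha}$. Errors are measured by
\[
\Lambda_h=n\E[\xi_1^2\min(|\xi_1|,h)],\quad \Lambda=\Lambda_1,\quad \Lambda_*=\Lambda_{1+1/\beta},\quad L=\Lambda_\infty=\frac\ell\sigma,\quad \ell=\frac{\E|X-\mu_X|^3}{\sigma_X^2}\le\infty .
\]
We have $\frac38n^{-1/2}\le\Lambda\le1$, where the lower bound comes from the event $|\xi_1|>\frac12n^{-1/2}$. For a fixed law of $X$, $\Lambda\to0$ as $n\to\infty$.

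The letters $c,C$ denote positive constants that never depend on $n$, $s$ or the law of $X$. They may depend on $B$ where we assume $\beta\le B$, and are otherwise absolute.

Let $Z$ be standard normal, with density $\varphi$. Let $(S_k)_{k\ge0}$ be the random walk from $0$ with steps distributed as $Z-\beta$, let $M=\max_kS_k$, and write $m(\beta)=\E M$. The renewal density of this walk is
\[
v(x)=\sum_{k\ge1}p_k(x),\qquad p_t(x)=t^{-1/2}\varphi\bigl((x+t\beta)/\sqrt t\bigr).
\]

We use the following classical results. For a random walk $(U_k)$ with step mean $-\beta$ and step variance 1, the maximum is compound Poisson with the finite L\'evy measure $\sum_kk^{-1}\PP(U_k\in dx)$, $x>0$, and its mean is $\sum_kk^{-1}\E U_k^+\le1/(2\beta)$. These are Spitzer's identity and Kingman's bound \cite{As}, and they apply to both $V$ and $M$. Next, for independent centered $Y_i$ with $\sum\E Y_i^2=1$,
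\begin{equation}\label{BE}
\Bigl|\PP\Bigl(\sum Y_i>x\Bigr)-\PP(Z>x)\Bigr|\le\frac{C}{(1+|x|)^3}\sum\E[Y_i^2\min(|Y_i|,1+|x|)],
\end{equation}
see \cite{Bi,CS}. In particular,
\begin{equation}\label{Delta}
\Delta(x):=\PP(W-\beta>x)-\PP(Z-\beta>x)\quad\text{satisfies}\quad|\Delta(x)|\le\frac{C\Lambda}{(1+|x+\beta|)^2}.
\end{equation}

We have $m(\beta)=\sum k^{-1/2}\E(Z-\beta\sqrt k)^+$ and $v(0)=\sum k^{-1/2}\varphi(\beta\sqrt k)\le1/\beta$. Keeping the terms with $k\le(B/\beta)^2$ shows that
\begin{equation}\label{low}
m(\beta)\ge c/\beta,\qquad v(0)\ge c/\beta,\qquad\beta\le B.
\end{equation}
The quantity $\E[a-Z\mid Z\le a]$ increases with $a$, and so
\begin{equation}\label{over}
\E[a-Z\mid Z\le a]\le1+\beta,\qquad a\le\beta .
\end{equation}
Together with $\beta=\E(\beta-M-Z)^+$ this gives $\PP(M=0)\ge\beta/(1+\beta)$.

Finally, let $\mu_X>0$. By the integral formula for $m$ in \cite[\S3]{MJLZ}, $\mu_G=\tilde\sigma m(\delta/\tilde\sigma)$ with $\tilde\sigma^2=s\sigma_X^2/\mu_X$. For fixed $\delta$, the derivative of $\sigma m(\delta/\sigma)$ with respect to $\sigma^2$ is $\beta v(0)/(2\delta)\le1/(2\delta)$. Hence
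\begin{equation}\label{muG}
0\le\mu_G-\sigma m(\beta)\le\frac{\tilde\sigma^2-\sigma^2}{2\delta}=\frac{\sigma_X^2}{2\mu_X},
\end{equation}
and we may work with $\sigma m(\beta)$ in place of $\mu_G$.

\section{Comparison method}\label{s3}
We first record the properties of $v$, which are proved in Appendix \ref{app}.

\begin{lemma}\label{lv}
\begin{enumerate}
\item[(i)] For $\beta\le B$ we have $v(-\infty)=1/\beta$, $v(\infty)=0$, $v'(0)=-\beta v(0)$ and
\[
\|v'\|_1\le C/\beta,\qquad\|v''\|_1+\|v'''\|_1\le C,\qquad|v'(x)|+|v''(x)|\le C\min(1,e^{cx}).
\]
\item[(ii)] For all $\beta$ and $x$, $|v(x)-v(0)|\le2|x|$ and $|v(x)-\beta^{-1}e^{-2\beta x^+}|\le2$.
\item[(iii)] For $\beta\le B$ and $z>0$, $c\min(z,1)\le v(-z)-v(0)\le C\min(z,1)$.
\end{enumerate}
\end{lemma}

Let $\eta_1,\dots,\eta_n$ be independent $N(0,1/n)$ variables, independent of the $\xi_i$, and let $W_i=\sum_{j<i}\xi_j+\sum_{j>i}\eta_j$. If $f''$ is continuous and bounded, replacing the summands one at a time gives
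\begin{equation}\label{lin}
\begin{gathered}
\E f(W)-\E f(Z)=\sum_{i=1}^n\E[R_f(W_i,\xi_i)-R_f(W_i,\eta_i)],\\
R_f(a,b)=\int_0^b(b-z)\bigl(f''(a+z)-f''(a)\bigr)dz .
\end{gathered}
\end{equation}
We shall often use that $n\E|\eta_1|^3\le C\Lambda$. For instance, if $h\ge1$, $|f''|\le1$ and $|f'''|\le1/h$, then
\begin{equation}\label{lin2}
|\E f(W)-\E f(Z)|\le C\Lambda_h/h .
\end{equation}

The next lemma expresses the stationary error through the one-period error $\Delta$. Define
\[
D(x)=\PP(V>x)-\PP(M>x),\qquad\omega=\Delta+\Delta*v,\qquad w(x)=\E\,\omega(x-V),
\]
and $\tau_x=\min\{k:S_k>x\}$.

\begin{lemma}\label{lid}
For $x\ge0$,
\begin{equation}\label{id}
D(x)=w(x)-\E[w(x-S_{\tau_x});\tau_x<\infty].
\end{equation}
\end{lemma}
\begin{proof}
The stationary equations for $V$ and $M$ give $D(x)=\E\Delta(x-V)+\E D(x-S_1)$ for $x\ge0$, while $D=0$ on $(-\infty,0)$. Since $v=p_1+v*p_1$, we also have $w(x)=\E\Delta(x-V)+\E w(x-S_1)$. Thus $(w-D)(x-S_k)$, stopped at $\tau_x$, is a bounded martingale. On $\{\tau_x=\infty\}$ it tends to $0$, because $S_k\to-\infty$ and $w(\infty)=D(\infty)=0$. Taking expectations gives \eqref{id}.
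\end{proof}

Let $q(h)=\sup_y\PP(y\le V\le y+h)$.

\begin{lemma}\label{lest}
There is an absolute $c_0>0$ such that $q(h)\le C\beta h$ whenever $h\ge1$ and $\Lambda_h\le c_0h$. Moreover, for $\beta\le B$,
\begin{equation}\label{est}
\|\omega\|_\infty\le C\Lambda,\qquad\|\omega\|_1\le C\Lambda_*,\qquad\|D\|_\infty\le C\beta\Lambda_*,\qquad\|D\|_1\le C\Lambda_* .
\end{equation}
\end{lemma}
\begin{proof}
Take $f$ with $f''(x)=\varphi((x-y)/h)$ and $f'(-\infty)=0$, so that $0\le f'\le h$. Then
\[
\E f(V)=\E f((V+W-\beta)^+)\ge\E f(V+W)-\beta h .
\]
By convexity $\E f(x+W)-f(x)\ge0$ for all $x$. For $x\in[y,y+h]$ we have $\E f(x+Z)-f(x)\ge\frac12\varphi(2)\E[Z^2;|Z|\le1]$. By \eqref{lin2}, $\E f(x+W)-f(x)\ge c$ for these $x$ if $c_0$ is small enough. Hence $c\,q(h)\le\beta h$.

Next,
\begin{equation}\label{fx}
(\Delta*v)(x)=\E f_x(W)-\E f_x(Z),\qquad f_x(t)=\int_{x+\beta-t}^\infty v(z)\,dz,\qquad f_x''(t)=-v'(x+\beta-t).
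\end{equation}
Use $\|g(\cdot-z)-g\|_1\le\min(|z|\,\|g'\|_1,2\|g\|_1)$ for $g=v'$ and $g=v''$. By Lemma \ref{lv}(i),
\[
\int|R_{f_x}(a,b)|\,dx\le Cb^2\min(|b|,1/\beta),\qquad\int|\partial_xR_{f_x}(a,b)|\,dx\le Cb^2\min(|b|,1).
\]
So by \eqref{lin}, $\Delta*v$ has $L^1$ norm at most $C\Lambda_*$ and total variation at most $C\Lambda$. The same holds for the majorant of $\Delta$ in \eqref{Delta}. This proves the bounds on $\omega$.

Now take $h=1+\Lambda_*/c_0$. Then $q(h)\le C\beta h$: this is trivial if $h>1/\beta$, and otherwise $\Lambda_h\le\Lambda_*\le c_0h$. Dividing the line into intervals of length $h$ shows that $\E|g(x-V)|\le q(h)(\|g\|_1/h+{\rm TV}(g))$ for any $g$. Since $\Lambda\le1$, we get
\[
\|w\|_\infty\le C\beta(\Lambda_*+h\Lambda)\le C\beta\Lambda_* .
\]
By \eqref{id}, $|D(x)|\le|w(x)|+\|w\|_\infty\PP(M>x)$ for $x\ge0$. The bounds on $D$ follow from $\|w\|_1\le\|\omega\|_1$ and $m(\beta)\le1/(2\beta)$.
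\end{proof}

\begin{lemma}\label{llarge}
For $\beta\ge1$, $\|D\|_1\le CL\beta^{-2}$ and $\|D\|_\infty\le CL\beta^{-3}$.
\end{lemma}
\begin{proof}
Let $\Pi_1$ and $\Pi_0$ be the L\'evy measures of $V$ and $M$. Put $\Gamma(x)=(\Pi_1-\Pi_0)(x,\infty)$ for $x\ge0$, and $\Gamma(x)=0$ otherwise. If $V_t$ is compound Poisson with L\'evy measure $t\Pi_1+(1-t)\Pi_0$, then $\frac d{dt}\PP(V_t>x)=\E\Gamma(x-V_t)$. So both norms of $D$ are bounded by those of $\Gamma$. Spitzer's identity and \eqref{BE}, applied to $kn$ summands, give $|\Gamma(x)|\le CL\sum_{k\ge1}(x+k\beta)^{-3}$ for $x\ge0$.
\end{proof}

\section{Heavy-traffic behavior of the mean congestion level}\label{s4}
In \S\ref{s41} we find the leading behavior of $\mu_Q$ at all loads. In \S\ref{s42} we expand $\mu_Q$ around $\sigma m(\beta)$, and in \S\ref{s43} we derive the optimal constant and the moment condition from that expansion.

\subsection{Leading order behavior for all loads}\label{s41}
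Let $T(x)=\E\min\{k\ge0:x+S_k\le0\}$, which vanishes for $x\le0$, and
\[
F(x)=\int_{-\infty}^xT(y)\,dy=\sum_{k\ge0}\E\Bigl(x+\min_{j\le k}S_j\Bigr)^+ .
\]
These functions depend on $\beta$ only.

\begin{theorem}\label{whole}
Let $\hat\mu=\sigma\,\E F((A-s)/\sigma)$. For every $X$ with finite variance, every $n$ and every $s>n\mu_X$,
\[
|\mu_Q-\hat\mu|\le C\Lambda\max(\mu_Q,\hat\mu).
\]
In particular, for fixed $X$ we have $\mu_Q=\hat\mu\,(1+o(1))$ as $n\to\infty$, uniformly in $s$. If $\ell<\infty$, the $o(1)$ is $O(n^{-1/2})$.
\end{theorem}
\begin{proof}
Wald's identity and \eqref{over} give
\begin{equation}\label{T}
x^+\le\beta T(x)\le x^++1+\beta .
\end{equation}
For $x>0$ we have $T(x)=1+\E T(x+Z-\beta)$. Integration yields the Poisson equation
\[
F(x)=x+\E F(x+Z-\beta)-\E F(Z-\beta),\qquad x\ge0 .
\]
The variables $F(V+W-\beta)$ and $F(V)$ have the same law, and their difference is integrable by \eqref{T}. Truncating both at a level that tends to infinity shows that the difference has mean zero. With $\Theta(x)=\E F(x+W-\beta)-\E F(x+Z-\beta)$, we obtain $\E V=\E F(Z-\beta)+\E\Theta(V)$. For Gaussian demand this reads $m(\beta)=\E F(Z-\beta)$. Therefore
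\begin{equation}\label{theta}
\mu_Q/\sigma=m(\beta)+\E\Theta(V),\qquad\hat\mu/\sigma=m(\beta)+\Theta(0).
\end{equation}

Let $\beta\ge1$. The function $T$ is non-decreasing, and $T(y+1)-T(y)\le T(1)\le3$ by the strong Markov property. So by \eqref{Delta},
\[
|\Theta'(x)|=\Bigl|\int\Delta(y-x)\,dT(y)\Bigr|\le C\Lambda .
\]
Now \eqref{theta} gives $|\mu_Q-\hat\mu|\le C\Lambda\sigma\E V=C\Lambda\mu_Q$.

Let $\beta\le1$. Write $\beta F=f_1+f_2$ with $f_1(x)=\frac12\E((x+Z)^+)^2$. Then $|f_1''|,|f_1'''|\le1$, and $|f_2'|\le2$ by \eqref{T}. Applying \eqref{lin2} to $f_1$ and \eqref{Delta} to $f_2$, we find $\|\Theta\|_\infty\le C\Lambda/\beta\le C_1\Lambda m(\beta)$, by \eqref{low}. If $C_1\Lambda\le1/2$, then \eqref{theta} gives $\sigma m(\beta)\le2\mu_Q$ and $|\mu_Q-\hat\mu|\le4C_1\Lambda\mu_Q$. If $C_1\Lambda>1/2$, the assertion is trivial.
\end{proof}

\subsection{Correction term for the Gaussian approximation}\label{s42}
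Define
\[
K(y)=\int_0^y(y-z)\bigl(v(-z)-v(0)\bigr)dz .
\]

\begin{theorem}\label{expan}
For $\beta\le B$,
\[
\mu_Q=\sigma\bigl(m(\beta)+n\E K(\xi_1)+\mathcal E\bigr),\qquad|\mathcal E|\le CL^2 .
\]
If $\xi_1\ge-1$ and $\Lambda\le c_0$, then also $|\mathcal E|\le C\Lambda^2\log(e/\Lambda)$.
\end{theorem}
\begin{proof}
{\it Step 1: linearization.} Let $N(y)$ be the expected number of ascending ladder steps of $(S_k)$ that exceed $y$. Then $N$ is non-increasing, $\int_0^\infty N=m(\beta)$, and $N(0)\le1/\PP(M=0)\le C/\beta$. Put $J(x)=1$ for $x\ge0$ and $J(x)=-N(-x)$ for $x<0$. As $x$ runs through a ladder step of size $H$, the overshoot $S_{\tau_x}-x$ runs through $(0,H]$. Integrating \eqref{id} over $x\ge0$ thus gives $\E V-\E M=\int wJ$, that is,
\begin{equation}\label{split}
\E V-\E M=\int_0^\infty\omega(x)\,dx+\int_0^\infty\omega(-y)\,r(y)\,dy,\qquad r(y)=\E J(V-y).
\end{equation}

Let $P_H$ be the defective law of a ladder step. Then $M$ has law $\PP(M=0)\sum_{j\ge0}P_H^{*j}$, and $N(y)=P_H(y,\infty)/\PP(M=0)$. Decomposing according to the step that crosses $y$ gives $\E[N(y-M);M\le y]=\PP(M>y)$. As $M$ has no atoms in $(0,\infty)$, this means that $\E J(M-y)=0$ for $y>0$. Subtracting this from $r(y)$ and integrating by parts,
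\begin{equation}\label{r}
|r(y)|\le(1+2N(0))\sup_{x\le y}|D(x)|\le\frac C\beta\sup_{x\le y}|D(x)| .
\end{equation}
By \eqref{est}, the second integral in \eqref{split} is at most $CL^2$ in absolute value.

{\it Step 2: demand bounded below.} Suppose that $\xi_1\ge-1$ and $\Lambda\le c_0$. We claim that
\begin{equation}\label{left}
|\omega(-y)|\le C\Lambda(1+y)^{-2},\qquad y\ge0 .
\end{equation}
By \eqref{Delta} and \eqref{est} it suffices to treat $\Delta*v$ and $y\ge3$. Use \eqref{lin} with $f=f_{-y}$ from \eqref{fx}. By Lemma \ref{lv}(i), $|R_f(a,b)|\le Cb^2\min(|b|,1)$, with an extra factor $e^{-cy}$ when $a,b\ge-y/3$. Now $W_i$ is independent of $(\xi_i,\eta_i)$, and
\[
\PP(W_i<-y/3)\le9y^{-2},\qquad\xi_i\ge-y/3,\qquad n\E[|\eta_i|^3;\eta_i<-y/3]\le C\Lambda y^{-2}.
\]
This proves \eqref{left}.

Since $V\ge0$, $q(1)\le C\beta$ and $\|\omega\|_\infty\le C\Lambda$, it follows that $|w(x)|\le C\beta(1+x^+)\Lambda$. By \eqref{id} and \eqref{r}, $|r(y)|\le C(1+y)\Lambda$. Directly from its definition, $|r(y)|\le1+q(1)(N(0)+\int_0^\infty N)\le C$. So the second integral in \eqref{split} is bounded by
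\[
C\Lambda\int_0^\infty\frac{\min(1,(1+y)\Lambda)}{(1+y)^2}\,dy=C\Lambda^2\log(e/\Lambda).
\]

{\it Step 3: the linear term.} It remains to prove that
\begin{equation}\label{linear}
\int_0^\infty\omega(x)\,dx=n\E K(\xi_1)+O(\Lambda^2).
\end{equation}
Let $n/3\le j\le n$, $W'=\sum_{i\le j}\xi_i$ and $Z'=\sum_{i\le j}\eta_i$. If $f''$ is bounded and $|f'''|+|f''''|\le C$, then
\begin{equation}\label{smooth}
\E f(W')-\E f(Z')=j\,\E R_f(Z',\xi_1)+O(\Lambda^2).
\end{equation}
To see this, apply \eqref{lin} to the $j$ summands. By \eqref{BE} and $\E|\eta_1|\le C\Lambda$, each of the resulting sums $W_i$ is within Wasserstein distance $C\Lambda$ of $Z'$. Also $|\partial_aR_f(a,b)|\le Cb^2\min(|b|,1)$. So replacing every $W_i$ by an independent copy of $Z'$ costs $O(\Lambda^2)$ in total. Since $\E\eta_i^3=0$, the terms with $\eta_i$ add up to $O(1/n)=O(\Lambda^2)$. This proves \eqref{smooth}.

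We have $\int_0^\infty\Delta*v=\E f(W)-\E f(Z)$ for $f(t)=\int v(z)(z+t-\beta)^+dz$. Here $f''(t)=v(\beta-t)$ and $\E f''(Z+z)=v(-z)-p_1(-z)$. Let $K_1$ be defined like $K$, with $p_1$ in place of $v$. Then \eqref{smooth} with $j=n$ gives
\[
\int_0^\infty\Delta*v=n\E[K(\xi_1)-K_1(\xi_1)]+O(\Lambda^2).
\]

Finally, $\int_0^\infty\Delta=\E(W-\beta)^+-\E(Z-\beta)^+$, and we show that this is $n\E K_1(\xi_1)+O(\Lambda^2)$. For $n=1$ both quantities are bounded and $\Lambda\ge3/8$. For $n\ge2$ take $j=\lfloor n/2\rfloor$, and write $W=W'+W''$ and $Z=Z'+Z''$. Let $\Delta_1$ be the difference of the tails of $W'$ and $Z'$, and $\Delta_2$ that of $W''$ and $Z''$. From $(a+b-\beta)^+=\int\mathbf 1_{\{a>t\}}\mathbf 1_{\{b>\beta-t\}}dt$ we get
\begin{align*}
\int_0^\infty\Delta={}&\bigl[\E(W'+Z''-\beta)^+-\E(Z-\beta)^+\bigr]+\bigl[\E(Z'+W''-\beta)^+-\E(Z-\beta)^+\bigr]\\
&+\int\Delta_1(t)\Delta_2(\beta-t)\,dt .
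\end{align*}
The last integral is at most $\|\Delta_1\|_\infty\|\Delta_2\|_1\le C\Lambda^2$ in absolute value, by \eqref{BE}. To the first bracket apply \eqref{smooth} with $f(t)=\E(t+Z''-\beta)^+$, for which $\E f''(Z'+z)=p_1(-z)$. This gives $j\E K_1(\xi_1)+O(\Lambda^2)$. In the same way the second bracket is $(n-j)\E K_1(\xi_1)+O(\Lambda^2)$, and \eqref{linear} follows.
\end{proof}

\subsection{Optimal constant and optimal moment condition}\label{s43}

\begin{theorem}\label{third}
For every $X$ with $\ell<\infty$, every $n$ and every $s>n\mu_X$,
\begin{equation}\label{onethird}
|\mu_Q-\sigma m(\beta)|\le\frac\ell3+\frac{C\ell^2}{\sigma_X\sqrt n}.
\end{equation}
The constant $1/3$ cannot be lowered, whatever the value of $C$, even for $X\ge0$.
\end{theorem}
\begin{proof}
By Lemma \ref{llarge} there is an absolute $B$ such that $|\E V-\E M|\le L/3$ for $\beta\ge B$. For $\beta\le B$ use Theorem \ref{expan} and the bound $|K(y)|\le|y|^3/3$, which follows from Lemma \ref{lv}(ii).

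Suppose that \eqref{onethird} holds with $a$ in place of $1/3$. Fix $\beta\le1$, $y>0$ and $0<\varepsilon<y^{-2}$. Let $\xi_1=-y$ with probability $\varepsilon/n$, and otherwise let $\xi_1=a_n\pm b_n$ with equal probabilities. Choose $a_n=O(1/n)$ and $b_n=O(n^{-1/2})$ so that $\xi_1$ has mean $0$ and variance $1/n$. For large $n$ this corresponds to the demand $X=\xi_1+y\ge0$. As $n\to\infty$, $L\to\varepsilon y^3$ and $n\E K(\xi_1)\to\varepsilon K(-y)$. Letting $\varepsilon\downarrow0$ afterwards, Theorem \ref{expan} gives $|K(-y)|\le ay^3$. But by Lemma \ref{lv}(ii),
\[
-K(-y)\ge\int_0^y(y-z)\Bigl(\frac{1-e^{-2\beta z}}\beta-4\Bigr)dz\to\frac{y^3}3-2y^2,\qquad\beta\downarrow0 .
\]
Letting $y\to\infty$ yields $a\ge1/3$.
\end{proof}

The extremal laws depend on $n$. For a fixed law the error can be identified.

\begin{theorem}\label{exact}
Fix the law of $X$ and let $n\to\infty$.
\begin{enumerate}
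\item[(i)] If $\ell<\infty$, then uniformly in $s>n\mu_X$,
\[
\mu_Q=\sigma m(\beta)+\frac{\E(X-\mu_X)^3}{6\sigma_X^2}\sum_{k\ge1}\frac{\beta}{\sqrt k}\,\varphi(\beta\sqrt k)+o(1).
\]
\item[(ii)] If $X\ge0$ and $\E X^3=\infty$, then uniformly in $\beta\le B$,
\[
\mu_Q-\sigma m(\beta)\sim\sigma n\E K(\xi_1)\asymp\E[X^2\min(X,\sqrt n)]\to\infty .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The series equals $\beta v(0)$. For $\beta\le B$, Lemma \ref{lv}(i) gives
\[
|K(y)-\beta v(0)y^3/6|\le C|y|^3\min(|y|,1).
\]
By dominated convergence $\sigma n\E[|\xi_1|^3\min(|\xi_1|,1)]\to0$, and also $\sigma L^2\to0$. So Theorem \ref{expan} gives the assertion for $\beta\le B$. For $\beta>B\ge1$, both the correction term and, by Lemma \ref{llarge}, $\mu_Q-\sigma m(\beta)$ are bounded by an absolute multiple of $\ell B^{-2}$. Now let $B\to\infty$.

(ii) Here $\sigma\Lambda\asymp\E[X^2\min(X,\sqrt n)]\to\infty$. For large $n$ the second bound of Theorem \ref{expan} applies, so $\mathcal E=o(\Lambda)$. By Lemma \ref{lv}(iii), $K(y)\asymp y^2\min(y,1)$ for $y>0$. The event $\xi_1<0$ contributes at most $\mu_X^3/\sigma_X^2$ to each of $\sigma n\E|K(\xi_1)|$ and $\sigma\Lambda$. Hence $n\E K(\xi_1)\asymp\Lambda$.
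\end{proof}

\begin{proposition}\label{iff}
Let $X\ge0$ have finite variance, and assume \eqref{scale} with $\alpha\ge1/2$. Then \eqref{new} holds. In particular $\mu_Q/\mu_G\to1$, and the relative error is $O(s^{-\alpha})$ if and only if $\E X^3<\infty$. If $\E X^3<\infty$ and $\alpha>1/2$, then
\begin{equation}\label{limit}
\mu_Q-\mu_G\to\frac{\E(X-\mu_X)^3}{6\sigma_X^2}-\frac{\sigma_X^2}{2\mu_X}.
\end{equation}
\end{proposition}
\begin{proof}
Since $\beta$ is bounded, $\mu_G\asymp\sigma/\beta\asymp s^\alpha$. Combine Theorem \ref{exact} with \eqref{muG}, and note that $\E[X^2\min(X,\sqrt s)]=o(\sqrt s)$. If $\alpha>1/2$, then $\beta\to0$, and $\beta v(0)\to1$ by Lemma \ref{lv}(ii). So the series in Theorem \ref{exact}(i) tends to 1, and the upper bound in \eqref{muG} is attained in the limit.
\end{proof}

\section{Further heavy-traffic results}\label{s5}
\subsection{The distribution and the empty-system probability}
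Lemma \ref{lest} with $B=1$, Lemma \ref{llarge} and the bound $\PP(M=0)\ge\beta/(1+\beta)$ combine to give the following result.

\begin{theorem}\label{dist}
For every $X$ with $\ell<\infty$, every $n$ and every $s>n\mu_X$,
\[
\int_0^\infty|\PP(Q>x)-\PP(\sigma M>x)|\,dx\le\frac{C\ell}{(1+\beta)^2},\qquad
\sup_x|\PP(Q>x)-\PP(\sigma M>x)|\le\frac{CL\beta}{(1+\beta)^4}.
\]
In particular, $|\mu_Q-\sigma m(\beta)|\le C\ell$ and $|\PP(Q=0)/\PP(M=0)-1|\le C\ell/(\sigma_X\sqrt n)$ at every load.
\end{theorem}

\subsection{Heavy tails in moderate heavy traffic}
For regularly varying demand Theorem \ref{whole} can be made explicit, in terms of the Riemann zeta function.

\begin{proposition}
Let $X\ge0$ and let $\PP(X>x)$ vary regularly with index $-\nu<-2$. Under \eqref{scale} with $\alpha<1/2$,
\[
\mu_Q\sim\frac{\zeta(\nu-1)}{\nu-1}\,n\delta\,\PP(X>\delta),\qquad\delta=\gamma s^{1-\alpha}.
\]
\end{proposition}
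\begin{proof}
We have $\hat\mu=\delta\int_0^\infty T(\beta t)\,\PP(A-n\mu_X>\delta(1+t))\,dt$. By \cite[Theorem 1.9]{Na}, $\PP(A-n\mu_X>x)\sim n\PP(X>x)$ uniformly in $x\ge n^{1/2+\varepsilon}$, for any $\varepsilon>0$. As $\beta\to\infty$,
\[
T(\beta t)=\sum_{k\ge0}\PP\Bigl(\min_{j\le k}S_j>-\beta t\Bigr)\to\lceil t\rceil
\]
for non-integer $t$, and $T(\beta t)\le t+2$ by \eqref{T}. Potter's bounds and dominated convergence now give
\[
\frac{\hat\mu}{n\delta\,\PP(X>\delta)}\to\int_0^\infty\frac{\lceil t\rceil}{(1+t)^{\nu}}\,dt=\frac{\zeta(\nu-1)}{\nu-1}.
\]
Theorem \ref{whole} completes the proof.
\end{proof}

\section{Examples}\label{s6}
\subsection{Poisson demand}
Let $X$ be Poisson with mean 1. The limit in \eqref{limit} is $-1/3$, so the order $s^{-\alpha}$ in \eqref{new} is attained. The values reported in \cite[Table 3]{JLM} for $s=1000$ and $\gamma=0.1$ agree with this limit:
\begin{center}
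\begin{tabular}{rrrr}
$\alpha$&$\mu_Q$&$\mu_G$&$\mu_Q-\mu_G$\\\hline
0.6&297.122&297.448&$-0.326$\\
0.75&870.524&870.857&$-0.333$\\
0.9&2487.227&2487.562&$-0.335$
\end{tabular}
\end{center}

The same demand shows that \eqref{old} does not hold throughout moderate heavy traffic. Let $\alpha<1/3$, $\varepsilon=\gamma s^{-\alpha}$ and $\theta=-\log(1-\varepsilon)$. Then $\E e^{\theta(A-s)}\le\exp(-s\varepsilon^2/2-s\varepsilon^3/3)$. Using Spitzer's identity and $x^+\le e^{\theta x}/\theta$, we get for large $s$
\[
\mu_Q\le2\varepsilon^{-1}e^{-s\varepsilon^2/2-s\varepsilon^3/3},\qquad
\mu_G\ge\sqrt s\,\E(Z-\varepsilon\sqrt s)^+\ge cs^{-1/2}\varepsilon^{-2}e^{-s\varepsilon^2/2}.
\]
Hence $\mu_Q/\mu_G\to0$, whereas $\mu_Q/\hat\mu=1+O(s^{-1/2})$.

\subsection{A single source}
The second term in \eqref{onethird} cannot be dropped. Take $n=s=1$ and $\PP(X=0)=\varepsilon=1-\PP(X=1)$, so that $Q=0$. As $\varepsilon\downarrow0$ we have $\ell\to1$, $\beta\to0$ and $\sigma m(\beta)=(1-\varepsilon)\beta m(\beta)\to1/2$. The best constant in the one-term bound $|\mu_Q-\sigma m(\beta)|\le C\ell$ is therefore at least $1/2$. We have not determined its value.

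\appendix
\section{Proof of Lemma \ref{lv}}\label{app}
We compare $v$ with $u(x)=\int_0^\infty p_t(x)\,dt=\beta^{-1}e^{-2\beta x^+}$. The function
\[
g(x)=e^{\beta x}v(x)=\sum_{k\ge1}k^{-1/2}\varphi(x/\sqrt k)\,e^{-k\beta^2/2}
\]
is even. So $v(x)=e^{-2\beta x}v(-x)$ and $v'(0)=-\beta v(0)$.

\medskip\noindent(i) With $\lambda=(t^2+\beta^2)/2$, the Fourier transforms of $g$ and $e^{\beta x}u(x)$ are $1/(e^\lambda-1)$ and $1/\lambda$. Let $\psi$ have transform $\hat\psi(t)=\lambda/(e^\lambda-1)$. A pole $t=a+ib$ of $\hat\psi$ satisfies $a^2=b^2-\beta^2$ and $|ab|\ge2\pi$. So for some $c>0$ and all $\beta\in[0,B]$ there is no pole with $|b|\le\beta+c$. In this strip $|\hat\psi|\le Ce^{-a^2/4}$, directly for large $|a|$ and by compactness otherwise. Shifting the inversion contour gives $|\psi(x)|+|\psi'(x)|\le Ce^{-(\beta+c)|x|}$. With $\chi(x)=e^{-\beta x}\psi(x)$ we conclude that
\[
v=u*\chi,\qquad|\chi(x)|+|\chi'(x)|\le Ce^{-c|x|},\qquad\int\chi=\hat\psi(i\beta)=1 .
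\]
The function $u'(x)=-2e^{-2\beta x}\mathbf 1_{\{x>0\}}$ vanishes for $x<0$, is bounded by 2, and has $L^1$ norm $1/\beta$ and total variation 4. The assertions follow from $v'=u'*\chi$ and $v''=u'*\chi'$.

\medskip\noindent(ii) The function $t\mapsto p_t(x)$ is unimodal and at most $\varphi(0)t^{-1/2}$. Comparing the sum with the integral gives
\[
|v(x)-u(x)|\le4\varphi(0)<2,\qquad v(x)\le u(x)+\max_{k\ge1}p_k(x).
\]
The terms of the series for $g(0)-g(x)$ decrease in $k$. Hence $0\le g(0)-g(x)\le(1-e^{-\beta|x|})/\beta$. Recall also that $g(0)\le1/\beta$. For $z>0$ this yields
\[
0\le v(0)-v(z)=(1-e^{-\beta z})g(0)+e^{-\beta z}(g(0)-g(z))\le\frac{1-e^{-2\beta z}}\beta\le2z,
\]
and $v(-z)\ge g(z)\ge v(0)-z$.

It remains to show that $v(-z)-v(0)\le2z$. If $\beta z\le1$, then $v(-z)-v(0)\le(e^{\beta z}-1)g(0)\le2z$. If $\beta z>1$, then $u(-z)<z$, and it suffices to show that $p_k(-z)\le z$ for all $k$. This is clear for $z\ge1/2$. For $z<1/2$ we have $\beta>2$, and so $p_k(-z)\le\varphi(\beta/2)\le1/\beta<z$.

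\medskip\noindent(iii) The upper bound follows from (i). Let $a=\inf_{z\ge0}v(-z)>0$ and $H(z)=v(-z)-a\ge0$ for $z\ge0$. In the equation $v=p_1+v*p_1$, use $v(y)=e^{-2\beta y}v(-y)$ to fold the integral onto a half-line. This gives
\[
\frac{H(z)}{\varphi(\beta-z)}=1+2\int_0^\infty\bigl[H(y)e^{-\beta y}\cosh(zy)-a\sinh(\beta y)e^{-zy}\bigr]e^{-y^2/2}dy .
\]
Subtract the same identity at $z=0$, and use $H\ge0$. Then
\begin{equation}\label{pos}
H(z)\ge2a\beta\,\varphi(\beta-z)\int_0^\infty y(1-e^{-zy})e^{-y^2/2}dy>0,\qquad z>0 .
\end{equation}
Since $p_t(0)$ decreases in $t$, we also have
\[
v(-\infty)-v(0)=u(0)-v(0)\ge\int_0^1(p_t(0)-p_1(0))\,dt\ge\varphi(\beta).
\]
The infimum $a$ is therefore attained at $z=0$, and $a\beta\ge c$ by \eqref{low}. By (i), $H(z)\ge\varphi(B)-Ce^{-cz}\ge\varphi(B)/2$ for $z\ge z_0(B)$. For $z\le z_0(B)$, \eqref{pos} gives $H(z)\ge c\min(z,1)$. \qed

\end{document}
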